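\documentclass[hidelinks]{article}
\usepackage{hyperref}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\ind}{\mathbf 1}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Var}{Var}

\title{A sharp bound for positive semidefiniteness of random submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A\in[-1,1]^{n\times n}$ be a symmetric matrix at Frobenius distance $d$ from the positive semidefinite matrices in $[-1,1]^{n\times n}$, and keep each index independently with probability $p$. Nenadov and Verlinde showed that the resulting principal submatrix is positive semidefinite with probability $O(\sqrt{n/p}/d)$. We improve this to
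\[ (e^{1/8}+o(1))\,(1-p)^{\,n-\sqrt{n^2-d^2}} \]
when $pn\to\infty$ and $d/n$ is bounded away from $1$, and show that both the exponent and the constant $e^{1/8}$ are best possible. As a corollary, a random principal submatrix needs order $(\frac14+2\log\frac1\delta+o(1))/\eps$ to detect squared distance $\eps n^2$ with failure probability $\delta$. The proof combines an entropy argument for random Schur complements with an Alon--Boppana type bound.
\end{abstract}

\section{Introduction}
For a matrix $A\in\mathbb R^{n\times n}$ and $I\subseteq[n]$, let $A_I$ be the principal submatrix on $I$. The spectrum of $A_I$ is the subject of restricted invertibility \cite{BT} and of the paving problem \cite{MSS}. For random $I$, it is the basis of sublinear algorithms for eigenvalues \cite{BDDMR,SW}.

Positive semidefiniteness passes from $A$ to $A_I$, and one may ask for a quantitative converse. Blekherman, Dey, Molinaro and Sun \cite{BDMS} studied matrices for which all principal submatrices of a given order are positive semidefinite. Bakshi, Chepurko and Jayaram \cite{BCJ} considered random submatrices of a symmetric $A\in[-1,1]^{n\times n}$. They proved that squared Frobenius distance $\eps n^2$ from positive semidefiniteness is detected by submatrices of order $\tilde O(\eps^{-2})$, and that order $\tilde\Omega(\eps^{-1})$ is needed.

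Let $\cS_n$ be the set of positive semidefinite matrices in $[-1,1]^{n\times n}$, and put
\[ d(A)=\min_{B\in\cS_n}\|A-B\|_F. \]
Write $I\sim[n]_p$ if $I$ contains each index independently with probability $p$. Building on ideas of Bender and Krauthgamer \cite{BK}, Nenadov and Verlinde \cite{NV} recently proved
\begin{equation}\label{eq:NV}
\Pr[A_I\succeq0]\le\frac{42\sqrt n}{d(A)\sqrt p},
\end{equation}
so that order $O(\eps^{-1})$ suffices. By splitting $I$ into independent samples, one can turn \eqref{eq:NV} into the bound $2\exp(-c\,p\,d(A)^2/n)$ for a small constant $c>0$. Our main result gives the exact exponent, as well as the factor in front of it.

\begin{theorem}\label{thm:main}
Let $A\in[-1,1]^{n\times n}$ be symmetric with $d(A)\ge d$, where $0\le d<n$, and set $m=\sqrt{n^2-d^2}$. Let $p\in(0,1)$ and $I\sim[n]_p$.
\begin{enumerate}[label=(\roman*)]
\item We have $\Pr[A_I\succeq0]\le e^{120n/m}(1-p)^{n-m}$.
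\item For every $\eta\in(0,1)$ there is $K_0$ such that, if $d\le(1-\eta)n$ and $pn\ge K_0$, then
\[ \Pr[A_I\succeq0]\le(e^{1/8}+\eta)\,(1-p)^{n-m}. \]
\end{enumerate}
\end{theorem}

One may always choose $d$ so that $m=n-d(A)^2/(2n)\ge n/2$. Hence, with no restriction on $d(A)$,
\[ \Pr[A_I\succeq0]\le C\exp\left(-\frac{p\,d(A)^2}{2n}\right), \]
where $C=e^{240}$ in general and $C=e^{1/8}+o(1)$ as $pn\to\infty$. This is smaller than the bound in \eqref{eq:NV} whenever the latter is below $1$. The next theorem shows that the bound in (ii) is attained.

\begin{theorem}\label{thm:sharp}
Fix $\eta\in(0,1)$. Suppose that $d\le(1-\eta)n$, $p\to0$, $pn\to\infty$ and $pd=o(\sqrt n)$. Then the maximum of $\Pr[A_I\succeq0]$ over symmetric $A\in[-1,1]^{n\times n}$ with $d(A)\ge d$ equals
\[ (1+o(1))\min\left\{1,\;e^{1/8}(1-p)^{\,n-\sqrt{n^2-d^2}}\right\}. \]
\end{theorem}

We do not determine the asymptotics outside this range. Some restriction on $d$ is necessary in Theorem \ref{thm:main}(ii): the matrix with $1$ on the diagonal and $-1$ elsewhere has $d(A)\ge n-2$, and for $d=n-2$ and $p=n^{-2/3}$ the event $|I|=1$ alone has probability $(1+o(1))n^{1/3}(1-p)^{n-m}$.

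For the testing problem we obtain the leading constant. All logarithms are natural.

\begin{cor}\label{cor:test}
Let $k(\eps,\delta)$ be the least $k$ such that, for all $n\ge k$ and all symmetric $A\in[-1,1]^{n\times n}$ with $d(A)^2\ge\eps n^2$, a uniformly random $k$-element set $I$ satisfies $\Pr[A_I\succeq0]\le\delta$. For fixed $\delta\in(0,1)$ and $\eps\to0$,
\[ k(\eps,\delta)=\left(\frac14+2\log\frac1\delta+o(1)\right)\frac1\eps. \]
\end{cor}

\paragraph{Proof overview.}
The extremal matrix is far from $\cS_n$ for two reasons. It has about $n-m$ rows of random signs, which the sample must avoid. On the other indices it is the identity plus as much Wigner noise as the sample can tolerate. The first feature gives the exponent and the second gives $e^{1/8}$. The upper bound treats them in turn.

We count the $k$-tuples of indices which span a positive semidefinite matrix, aiming for about $m^k$, as in the Kruskal--Katona bound for cliques in a graph with $m^2/2$ edges. Choose such a tuple at random and perform Gaussian elimination on its first few indices. This yields a positive semidefinite matrix which approximates $A$ on the indices that are still likely to appear. We average these matrices, with weights controlled by square roots of likelihood ratios. The result is the correct bound up to a constant factor, together with a stability statement which reduces the problem to the case where a constant fraction of all tuples are positive semidefinite (Section \ref{sec:construct}).

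In that case we need $d(A)^2\le(\frac14+o(1))n^2/k$. We split the error of the approximation into a sparse part and a delocalised part. The sparse part is positive semidefinite and can be absorbed. For the delocalised part we build test vectors out of walks, as in the Alon--Boppana theorem, and these produce the constant $\frac14$ (Section \ref{sec:refine}).

Several ingredients have earlier sources. Reducing correlations by conditioning is the method of Barak, Raghavendra and Steurer \cite{BRS} and Raghavendra and Tan \cite{RT}; see Guruswami and Sinop \cite{GS} for its form in terms of projections. Square roots of probabilities are used to build vector solutions in \cite{BHHRRS}. Lemma \ref{lem:walks} is a form of freeness over the diagonal \cite{ACDGM}, and is related to Popa's work on paving in ultraproducts \cite{Popa}. We also use the dense model lemma of \cite{NV}, to control a lower order term.

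\paragraph{Use of AI.} The proofs and the text of this paper were produced by a language model.

\section{Preliminaries}
We write $\langle X,Y\rangle=\tr(X^\top Y)$, and $\|X\|$ for the operator norm. Further, $X_x$ is the $x$th column of $X$, $\Delta(X)$ is its diagonal part, and $X^{\circ2}$ is its entrywise square. A symmetric $X$ has negative part $X_-\succeq0$, and $\|X_-\|_F$ is its distance from the positive semidefinite cone. Scalars stand for multiples of the identity, and submatrices are padded with zeros when needed. The average over $x\in[n]$ is denoted by $\Av_x$.

If $B^*$ is the point nearest to $A$ in a closed convex set and $Z=A-B^*$, then every $B$ in the set satisfies
\begin{equation}\label{eq:sep}
\langle B,Z\rangle\le\langle B^*,Z\rangle,\qquad\text{that is,}\qquad\langle A-B,Z\rangle\ge\|Z\|_F^2.
\end{equation}
For symmetric $A\in[-1,1]^{n\times n}$, let $\eps(A)=d(A)^2/n^2\le1$ and $\rho(A)=\sqrt{1-\eps(A)}$. Padding with zeros shows that $d(A)^2\le d(A_G)^2+n^2-|G|^2$, where $A_G$ is viewed as a $|G|\times|G|$ matrix. Thus
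\begin{equation}\label{eq:mono}
|G|\,\rho(A_G)\le n\,\rho(A).
\end{equation}

For a tuple $S=(x_1,\dots,x_k)\in[n]^k$, let $A[S]=(A_{x_ix_j})_{i,j\le k}$. We call $S$ \emph{good} if $A[S]\succeq0$, and let $P_k(A)$ be the fraction of $k$-tuples that are good. A \emph{Poisson sample of mean $K$} is a tuple of independent uniform indices whose length is Poisson with mean $K$. For $K=-n\log(1-p)$, its set of entries is distributed as $[n]_p$. Since goodness depends only on this set,
\begin{equation}\label{eq:poisson}
\Pr[A_I\succeq0]=\sum_{k\ge0}e^{-K}\frac{K^k}{k!}P_k(A).
\end{equation}

We use the following standard facts about a function $F$ of independent random variables \cite{BLM,OD}. If $F_i$ does not depend on the $i$th variable, then $\Var F\le\sum_i\E(F-F_i)^2$ (Efron--Stein). If each of $k$ variables affects $F$ by at most $c$, then $\Pr[|F-\E F|\ge t]\le2e^{-2t^2/(kc^2)}$ (bounded differences). If $F$ is a polynomial of bounded degree in variables with a fixed two-point law, then $\E F^4=O((\E F^2)^2)$ (hypercontractivity).

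For a symmetric $n\times n$ matrix $Y$, let $\kappa(Y)=\max_{B\in\cS_n}\langle B,Y\rangle$. The following is immediate from the dense model lemma \cite[Lemma 3.1]{NV}.

\begin{theorem}[Nenadov and Verlinde]\label{thm:dense}
If $Y\in\mathbb R^{n\times n}$ is symmetric with zero diagonal and $I\sim[n]_{1/2}$, then $4\,\E\kappa(Y_I)\le\kappa(Y)+10\sqrt n\,\|Y\|_F$.
\end{theorem}

For a symmetric matrix $C$ with non-negative diagonal, call $B$ \emph{admissible} if $B\succeq0$ and $B_{xx}\le C_{xx}$ for all $x$. Let $d^*(C)$ be the Frobenius distance from $C$ to the admissible matrices. The halving argument of \cite{NV} shows that $d^*$ is visible in a large sample.

\begin{lemma}\label{lem:lift}
Let $C\in\mathbb R^{n\times n}$ be symmetric with diagonal entries in $[0,1]$, and let $S$ be a Poisson sample of mean $N$. Then
\[ \frac{d^*(C)}n\le\frac{\left(\E\,d^*(C[S])^2\right)^{1/2}}N+\frac{25}{\sqrt N}. \]
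\end{lemma}
\begin{proof}
Assume $d^*(C)>0$. The admissible matrices are those with entries $\sqrt{C_{xx}C_{yy}}\,B_{xy}$ for $B\in\cS_n$. By \eqref{eq:sep}, there is a symmetric $Z$ with $\Av_{x,y}Z_{xy}^2=1$ such that
\[ d^*(C)/n\le\Av_{x,y}C_{xy}Z_{xy}-\kappa(Y)/n^2,\qquad\text{where }Y_{xy}=\sqrt{C_{xx}C_{yy}}\,Z_{xy}. \]
Let $Y'$ and $Z'$ be $Y[S]$ and $Z[S]$ with their diagonals set to zero, and put $\kappa_N=N^{-2}\E\kappa(Y')$. Then $\E\|Y'\|_F^2\le\E\|Z'\|_F^2=N^2$. Taking expectations in $\langle C[S],Z'\rangle\le d^*(C[S])\|Z'\|_F+\kappa(Y')$ gives
\[ \Av_{x,y}C_{xy}Z_{xy}\le N^{-1}\left(\E\,d^*(C[S])^2\right)^{1/2}+\kappa_N. \]
Theorem \ref{thm:dense}, applied to a Poisson sample of mean $2N$, gives $\kappa_N\le\kappa_{2N}+10/\sqrt{2N}$. As $10/(\sqrt2-1)<25$, it remains to show that $\limsup_{N\to\infty}\kappa_N\le\kappa(Y)/n^2$. Let $x$ occur $N_x$ times in $S$. Write a matrix in $\cS_{|S|}$ as a Gram matrix, and average the vectors belonging to the copies of each index. This shows that $\kappa(Y')\le\kappa\big((N_xN_yY_{xy})_{x,y}\big)+|S|\max_x|Y_{xx}|$. Since $N_x/N\to1/n$ in $L^2$, the claim follows.
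\end{proof}

\section{Constructing the approximation}\label{sec:construct}
Fix a symmetric $A\in[-1,1]^{n\times n}$ and $k\ge2$ with $P_k(A)>0$. Put $\gamma=P_k(A)^{1/k}$ and $\bar h=-\log\gamma$. Let $(X_1,\dots,X_k)$ be a uniformly random good tuple. For $0\le j<k$, define
\[ f_j(x)=n\Pr[X_k=x\mid X_1,\dots,X_j],\qquad h_j=\E\log f_j(X_k)=\E\Av_xf_j(x)\log f_j(x). \]
For each $x$, the sequence $f_j(x)$ is a martingale. By symmetry, $f_j/n$ is also the conditional law of $X_{j+1}$. Jensen's inequality and the chain rule give
\begin{equation}\label{eq:chain}
0\le h_0\le\dots\le h_{k-1},\qquad h_0+\dots+h_{k-1}=k\bar h.
\end{equation}

We now eliminate $X_1,X_2,\dots$ in turn. Set $C_0=A$ and, with $z=X_{j+1}$,
\[ C_{j+1}(x,y)=C_j(x,y)-\frac{C_j(x,z)C_j(z,y)}{C_j(z,z)}, \]
where $C_{j+1}=C_j$ if $C_j(z,z)=0$. Schur complements preserve positive semidefiniteness. By induction, $C_j[S]\succeq0$ whenever $(X_1,\dots,X_j,S)$ is good, and $B_j:=A-C_j\succeq0$.

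Let $G_j$ be the set of $x$ for which $(X_1,\dots,X_j,x)$ is good. These sets decrease with $j$, and $f_j$ vanishes outside $G_j$. For $x\in G_j$, both $B_j(x,x)$ and $C_j(x,x)$ lie in $[0,1]$. It follows that
\begin{equation}\label{eq:schur}
\begin{aligned}
C_j(x,y)^2&\le4&&\text{if }x,y\in G_j,\\
C_j(x,X_{j+1})^2&\le C_j(x,x)-C_{j+1}(x,x)\le1&&\text{if }x\in G_{j+1}.
\end{aligned}
\end{equation}
The first lemma bounds the total error in a single row, however unlikely its index is to appear.

\begin{lemma}\label{lem:energy}
For every $x\in[n]$,
\[ \sum_{j=0}^{k-2}\E\left[\sqrt{f_j(x)}\,\Av_yf_j(y)C_j(x,y)^2\right]\le10\sqrt{f_0(x)}. \]
\end{lemma}
\begin{proof}
Let $\Phi_j=\sqrt{f_j(x)}\,(8+C_j(x,x))\ge0$, so that $\Phi_0\le9\sqrt{f_0(x)}$. Condition on $X_1,\dots,X_j$. If $f_j(x)=0$, then $\Phi_j=\Phi_{j+1}=0$. Otherwise, set $r=\sqrt{f_{j+1}(x)/f_j(x)}$ and $c=C_j(x,X_{j+1})^2$. By \eqref{eq:schur}, $\Phi_{j+1}\le\sqrt{f_j(x)}\,r\,(8+C_j(x,x)-c)$. Since $\E r^2=1$, we have $1-\E r=\frac12\E(1-r)^2$, and so
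\[ \Phi_j-\E\Phi_{j+1}\ge\sqrt{f_j(x)}\;\E\left[4(1-r)^2+rc\right]. \]
If $r=0$, the expression in brackets is $4\ge c$. If $r>0$, then $c\le1$ and the expression is at least $c-c^2/16\ge15c/16$. Finally, $\E c=\Av_yf_j(y)C_j(x,y)^2$. Take expectations and sum over $j$, noting that $9\cdot16/15<10$.
\end{proof}

Next, we combine the random matrices $B_j$ into one element of $\cS_n$.

\begin{lemma}\label{lem:glue}
There is $j\le k/3$ such that $s=-\frac14\log\big(\gamma^2f_0(X_k)f_j(X_k)\big)$ satisfies
\begin{gather}
\E s\ge(\bar h-h_0)/8\ge(h_j-h_0)/12\ge0,\label{eq:s}\\
\gamma^2\big(1+4\,\E(e^s-1)\big)\le\rho(A)^2+120\gamma/k.\label{eq:master}
\end{gather}
\end{lemma}
\begin{proof}
For any $j\le k/3$, \eqref{eq:chain} gives $\bar h-h_0\ge\frac23(h_j-h_0)$. As $\E s=\frac12(\bar h-h_0)-\frac14(h_j-h_0)$, we get \eqref{eq:s}.

For $x$ with $f_j(x)>0$, define
\[ R(x)=\big(f_0(x)f_j(x)\big)^{-1/2},\qquad a(x)=\max\left\{0,\,2\sqrt{\gamma R(x)}-\gamma\right\},\qquad w(x)=f_j(x)a(x). \]
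For other $x$, set all three to zero. Note that $a\le R$ and $a^2\le4\gamma R$. The first inequality gives $\E w(x)^2\le1$, since $\E f_j(x)=f_0(x)$. As $w$ vanishes outside $G_j$, the matrix
\[ B_{xy}=\E\left[w(x)w(y)B_j(x,y)\right] \]
belongs to $\cS_n$. Moreover, $\E w(x)w(y)\le1$, so
\[ A_{xy}-B_{xy}=\big(1-\E w(x)w(y)\big)A_{xy}+\E\left[w(x)w(y)C_j(x,y)\right] \]
is a convex combination. Hence $1-(A_{xy}-B_{xy})^2\ge\E[w(x)w(y)(1-C_j(x,y)^2)]$. Average over $x$ and $y$, and use $2a(x)a(y)\le a(x)^2+a(y)^2$, to obtain
\[ \rho(A)^2\ge\E\big(\Av_xw(x)\big)^2-4\gamma\,\E\Av_x\left[f_j(x)R(x)\Av_yf_j(y)C_j(x,y)^2\right]. \]
Here $f_jR=\sqrt{f_j/f_0}$ on the support of $f_0$. By Lemma \ref{lem:energy}, the last expectation sums to at most $10$ over $0\le j<\lceil k/3\rceil$. Choose $j$ for which it is at most $30/k$. Finally,
\[ \E\Av_xw(x)=\E a(X_k)\ge\gamma\big(1+2\,\E(e^s-1)\big), \]
and $\E(e^s-1)\ge\E s\ge0$. Squaring gives \eqref{eq:master}.
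\end{proof}

In particular $\gamma^2\le\rho(A)^2+120\gamma/k$, which implies $\gamma\le\rho(A)+120/k$. The cases $k=1$ and $P_k(A)=0$ being trivial, we have proved the following.

\begin{cor}\label{cor:count}
For every symmetric $A\in[-1,1]^{n\times n}$ and $k\ge1$, we have $P_k(A)\le(\rho(A)+120/k)^k$.
\end{cor}

When this bound is nearly attained, most good tuples lie in a set on which goodness is common.

\begin{lemma}\label{lem:stable}
For all $\rho_0,\delta\in(0,1)$ there is $c>0$ such that the following holds for large $k$. If $\gamma\ge\max\{\rho(A),\rho_0\}$, then there is $G\subseteq[n]$ such that
\begin{enumerate}[label=(\alph*)]
\item at least a $1-\delta$ fraction of the good $k$-tuples lie in $G^k$;
\item $P_k(A_G)\ge c$;
\item every $x\in G$ is the first entry of at least $k^{-2}|G|^{k-1}$ good tuples in $G^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Implicit constants may depend on $\rho_0$. Let $\varphi(t)=e^t-1-t$, and take $j$ and $s$ from Lemma \ref{lem:glue}. By \eqref{eq:master}, $\E(e^s-1)=O(1/k)$. By \eqref{eq:s}, each of $\E\varphi(s)$, $\bar h-h_0$ and $h_j-h_0$ is then $O(1/k)$. Consider the following functions of $X_k$:
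\[ u=-\log\big(\gamma f_0(X_k)\big),\qquad\iota=\E\left[\log\frac{f_j(X_k)}{f_0(X_k)}\,\Big|\,X_k\right],\qquad\sigma=\E[s\mid X_k]=\frac u2-\frac\iota4. \]
By Bayes' rule, $\iota$ is the relative entropy of the law of $(X_1,\dots,X_j)$ given $X_k$ with respect to its unconditional law, so $\iota\ge0$. Also $\E\iota=h_j-h_0$ and $\E u=\bar h-h_0$. By Jensen's inequality, $D=\varphi(\sigma)+\iota$ satisfies $\E D=O(1/k)$.

Let $L\ge4$ and $G'=\{x:\gamma f_0(x)\ge e^{-L}\}$. If $u>L$, then $\iota>L$ or $\sigma>L/4$, and in both cases $D\ge L/8$. Thus $\Pr[X_k\notin G']=O(1/(Lk))$. Fix $L$ so large that, by a union bound, at least a $1-\delta/2$ fraction of the good tuples lie in $(G')^k$.

On any half-line bounded above, $\varphi(t)$ is comparable to $\min\{t^2,|t|\}$, and $\min\{t^2,|t|\}\le3\varphi(t)$ for all $t$. As $u=2\sigma+\iota/2$, we get $\varphi(u)\le c_LD$ whenever $u\le L$, for a constant $c_L$. Therefore
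\[ |G'|/n=\gamma\,\E\left[e^u\ind\{u\le L\}\right]\le\gamma\,\E[1+u+c_LD]\le\gamma\big(1+O_L(1/k)\big), \]
and $|G'|^k=O_L(\gamma^kn^k)$.

Starting with $G=G'$, repeatedly delete an index which violates (c). This destroys at most $|G'|\cdot k\cdot k^{-2}|G'|^{k-1}=O_L(\gamma^kn^k/k)$ of the $\gamma^kn^k$ good tuples. For large $k$, the final set satisfies (a) and (c), and (b) follows from (a) and the bound on $|G'|^k$.
\end{proof}

\section{Refining the approximation}\label{sec:refine}
The goal of this section is the following lemma, which will be applied to a submatrix of $C_j$.

\begin{lemma}\label{lem:quarter}
Fix $M\ge1$. Let $C\in[-2,2]^{n\times n}$ be symmetric with $P_k(C)\ge k^{-1/2}$. Suppose that every non-zero row $x$ satisfies $1/M\le C_{xx}\le1$ and $\Av_yC_{xy}^2\le M/k$. Then, as $k\to\infty$ and uniformly in $n$ and $C$,
\[ d^*(C)^2\le\left(\tfrac14+o(1)\right)n^2/k. \]
\end{lemma}

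We first treat sampling at a constant rate $q\in(0,1)$. Until the end of the proof of Lemma \ref{lem:core}, a matrix means a sequence of $N\times N$ matrices with $N\to\infty$, and limits and $o(\cdot)$ are taken along a fixed free ultrafilter. We say that $X$ is \emph{bounded} if $\|X\|=O(1)$, and write $X\approx Y$ if $\|X-Y\|_F^2=o(N)$. A symmetric $A$ is \emph{$q$-positive} if
\[ \|A\|_F^2=O(N),\qquad\sum_x\max\{A_{xx}-1,0\}^2=o(N),\qquad\E_{I\sim[N]_q}\|(A_I)_-\|_F^2=o(N). \]
This property is unaffected by $\approx$, and is preserved when $q$ decreases. It implies that
\begin{equation}\label{eq:test}
\E\langle A,Y\rangle\ge-o(N)
\end{equation}
for every random $Y\succeq0$ with $\E\|Y\|_F^2=O(N)$ which is supported on $I\times I$, where $I\sim[N]_r$ and $r\le q$.

Put $\lambda_q=(1-q)/q$. If $\Pi_I$ is the coordinate projection onto $I\sim[N]_q$, then
\begin{equation}\label{eq:xi}
q^{-1}\Pi_I=1+\sqrt{\lambda_q}\,\Xi,
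\end{equation}
where $\Xi$ is diagonal, and its entries $\xi_x$ are independent with a fixed two-point law of mean $0$ and variance $1$.

\begin{lemma}\label{lem:elim}
Let $A$ be $q$-positive.
\begin{enumerate}[label=(\alph*)]
\item There is a symmetric $\hat A\approx A$ with $\hat A\succeq-\lambda_q$.
\item If $A\succeq-\lambda_q$ and $0<r<q$, then $A'=\lambda_rA(\lambda_r+A)^{-1}$ is bounded and $(q-r)$-positive, and $A'\preceq A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $Y=(A+\lambda_q)_-$. By \eqref{eq:test} and \eqref{eq:xi},
\[ -o(N)\le q^{-2}\E\langle A,Y_I\rangle=\langle A+\lambda_q\Delta(A),Y\rangle\le\langle A+\lambda_q,Y\rangle+o(N)=-\|Y\|_F^2+o(N). \]
Take $\hat A=A+Y$.

(b) Write $\lambda=\lambda_r>\lambda_q$. Then $F=A(\lambda+A)^{-1}$ is bounded, $A'=\lambda F$, and $A-A'=A^2(\lambda+A)^{-1}\succeq0$. So only the last condition of $(q-r)$-positivity needs proof. Take independent $I\sim[N]_r$ and $I'\sim[N]_{q-r}$, and put $W=1-r^{-1}\Pi_IF$ and $Y=(A'_{I'})_-$. By \eqref{eq:xi},
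\[ \E W^\top AW=(1-F)A(1-F)+\lambda F\Delta(A)F=A'+\lambda F(\Delta(A)-1)F. \]
The matrix $WYW^\top$ is supported on $I\cup I'$, a binomial random set of density at most $q$. By \eqref{eq:test},
\[ -o(N)\le\E\langle A,WYW^\top\rangle\le\E\langle A',Y\rangle+o(N)=-\E\|Y\|_F^2+o(N).\qedhere \]
\end{proof}

The next lemma says that walks in a delocalised matrix behave like walks in a tree.

\begin{lemma}\label{lem:walks}
Let $T$ be a bounded real matrix with $T^{\circ2}\approx0$, and let $\Xi$ be as in \eqref{eq:xi}. Put $V_\ell=(\Xi T)^\ell$ and $b_\ell=(T^{\circ2})^\ell\ind$, where $\ind$ is the all-ones vector. For fixed $\ell,\ell'\ge0$ and every bounded deterministic $Q$,
\[ \E\tr(V_{\ell'}^\top QV_\ell)=\ind\{\ell=\ell'\}\sum_xQ_{xx}b_\ell(x)+o(N). \]
\end{lemma}
\begin{proof}
Let $U_\ell=TV_\ell$, with rows $u_{\ell,x}$, and let $\Gamma_\ell=\E U_\ell^{\circ2}$. The matrix $U_\ell$ is bounded, so $\Gamma_\ell$ has bounded row and column sums and is also bounded. Any function of $\Xi$ can be written as $F=\E_zF+\xi_z\partial_zF$, where $\E_z$ averages over $\xi_z$ and $\partial_zF$ does not depend on $\xi_z$. If primes indicate that $\xi_z$ has been resampled, then $\E|\partial_zF|^2=\frac12\E|F-F'|^2$, and
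\[ U_\ell-U'_\ell=(\xi_z-\xi'_z)\sum_{i+j=\ell-1}U_i\,e_ze_z^\top U'_j. \]
This gives the first of the following bounds. Combined with Efron--Stein, Cauchy--Schwarz and hypercontractivity, it also gives the second:
\begin{equation}\label{eq:infl}
\E\|\partial_zu_{\ell,x}\|_2^2\le O(1)\sum_{i<\ell}(\Gamma_i)_{xz},\qquad\Var(U_\ell)_{xy}\le O(1)\sum_{i+j=\ell-1}(\Gamma_i\Gamma_j)_{xy}.
\end{equation}
Let $\tilde U_\ell$ have rows $\tilde u_{\ell,x}=\E_xu_{\ell,x}$. Then
\begin{equation}\label{eq:tilde}
\E\,\Xi\tilde U_\ell=0,\qquad\E\|U_\ell-\tilde U_\ell\|_F^2\le O(1)\sum_{i<\ell}\tr\Gamma_i\le O(\sqrt N)\sum_{i<\ell}\|\Gamma_i\|_F.
\end{equation}

We claim that $\Gamma_\ell\approx0$ for all $\ell$. This is assumed for $\ell=0$. Let $\ell\ge1$ and suppose it holds for smaller indices. By \eqref{eq:tilde}, $\E V_\ell=\E\,\Xi(U_{\ell-1}-\tilde U_{\ell-1})\approx0$. Hence $\E U_\ell\approx0$, and $(\E U_\ell)^{\circ2}\approx0$ because the entries are bounded. By \eqref{eq:infl}, the matrix of variances is also $\approx0$. This proves the claim.

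As $\E V_\ell\approx0$ for $\ell\ge1$, the lemma holds when $\min\{\ell,\ell'\}=0$. For the inductive step, \eqref{eq:tilde} gives
\[ \E\tr(V_{\ell'+1}^\top QV_{\ell+1})=\sum_{x,y}Q_{xy}\,\E\left[\xi_x\xi_y\langle\tilde u_{\ell',x},\tilde u_{\ell,y}\rangle\right]+o(N). \]
For $x\ne y$, the expectation equals $\E\langle\partial_y\tilde u_{\ell',x},\partial_x\tilde u_{\ell,y}\rangle$. By \eqref{eq:infl} and the claim, these numbers form a matrix of Frobenius norm $o(\sqrt N)$, so they contribute $o(N)$. The terms with $x=y$ sum to
\[ \E\tr\big(\tilde U_{\ell'}^\top\Delta(Q)\tilde U_\ell\big)=\E\tr\big(V_{\ell'}^\top T^\top\Delta(Q)TV_\ell\big)+o(N). \]
Since $\sum_y(T^\top\Delta(Q)T)_{yy}b_\ell(y)=\sum_xQ_{xx}b_{\ell+1}(x)$, the lemma follows by induction.
\end{proof}

To separate the sparse part of a matrix from the rest, we use standard facts about tracial ultraproducts \cite[Appendix A and Lemma 1.5.11]{BO}. Bounded complex matrices modulo $\approx$ form a von Neumann algebra $\cM$ with faithful normal trace $\tau(X)=\lim N^{-1}\tr X$ and norm $\tau(X^*X)^{1/2}$. Call a bounded matrix \emph{sparse} if it has $O(1)$ non-zero entries in each row and column. Sparse matrices form a unital $*$-algebra, so their closure $\cL$ in $\cM$ with respect to this norm is a von Neumann subalgebra. There is an orthogonal projection $\cE\colon\cM\to\cL$, the conditional expectation. It is unital, preserves order and adjoints, and satisfies $\cE(XY)=\cE(X)Y$ for $Y\in\cL$. It commutes with entrywise conjugation, so all elements below have real representatives. As diagonal matrices are sparse,
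\begin{equation}\label{eq:diag}
\cE(X)=0\quad\text{implies}\quad\Delta(X)\approx0.
\end{equation}

\begin{lemma}\label{lem:core}
For all $q\in(0,1)$ and $M\ge1$ there is $\delta>0$ such that the following holds for any single symmetric $N\times N$ matrix $A$ with $N\ge1/\delta$. Suppose that $1/M\le A_{xx}\le1$ for every non-zero row $x$, that $\sum_x\|A_x\|_2^4\le MN$, and that $\E_{I\sim[N]_q}\|(A_I)_-\|_F^2\le\delta N$. Then $d^*(A)^2\le N/(4q)$.
\end{lemma}
\begin{proof}
Otherwise, there is a $q$-positive sequence $A$ of counterexamples. Fix $r<q'<q$ such that $\lambda:=\lambda_r<1/q$. Apply Lemma \ref{lem:elim}(a), then (b) with parameter $q-q'$, and then (a) again. This gives a bounded $q'$-positive $H\succeq-\lambda_{q'}$ such that $A-H$ is positive semidefinite up to $\approx$. Put
\[ R=\lambda(\lambda+H)^{-1},\qquad E=\lambda(1-R)=\lambda H(\lambda+H)^{-1}. \]
The spectra of $\lambda+H$ and $R$ lie between two positive constants. By Lemma \ref{lem:elim}(b), $E\preceq H$ and $E$ is $(q'-r)$-positive.

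\emph{The sparse part of $E$.} Let $W$ be real and sparse, and let $S_x$ be the support of $W_x$. For $I\sim[N]_{q'-r}$, the matrix
\[ Y=\sum_x(q'-r)^{-|S_x|}\,\ind\{S_x\subseteq I\}\,W_xW_x^\top \]
is bounded, supported on $I\times I$, and has mean $WW^\top$. By \eqref{eq:test}, $\tau(W^\top EW)\ge0$. By continuity this holds for all real $W\in\cL$. Taking $W=(\cE(E)_-)^{1/2}$ shows that $\cE(E)\succeq0$. Thus $g=\cE(R)$ is positive and invertible, with $g\preceq1$.

\emph{The delocalised part of $E$.} Let $T=(g-R)g^{-1}=1-Rg^{-1}$. Since $E-\cE(E)=\lambda(g-R)$ and $g^{-1}\succeq1$,
\begin{equation}\label{eq:ET}
\tau\big((E-\cE(E))^2\big)\le\lambda^2\,\tau\big((g-R)g^{-1}(g-R)g^{-1}\big)=\lambda^2\tau(T^2).
\end{equation}
We show that $\tau(T^2)\le1/(4\lambda)$. Note that $\cE(T)=0$. For fixed $\alpha>0$, the entries of $T$ of absolute value above $\alpha$ form a sparse matrix, which is therefore orthogonal to $T$. So their squares sum to $o(N)$. As $\alpha$ is arbitrary, $T^{\circ2}\approx0$. Next, $(\lambda+H)T=H+\lambda(1-g^{-1})$, and \eqref{eq:diag} gives
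\begin{equation}\label{eq:normal}
\Delta\big(T^\top(\lambda+H)T\big)\approx\Delta(T^\top H).
\end{equation}

Let $I\sim[N]_r$, and use the notation of Lemma \ref{lem:walks}. Fix $0<\theta<2\sqrt\lambda$ and $L\ge2$. Put $c_\ell=(-\theta)^\ell$ for $1\le\ell\le L$, and $c_0=c_{L+1}=0$. By \eqref{eq:xi},
\[ W:=r^{-1}\Pi_I\sum_{\ell=0}^{L-1}c_{\ell+1}TV_\ell=\sum_{\ell=0}^L\big(c_{\ell+1}T+\sqrt\lambda\,c_\ell\big)V_\ell. \]
Applying \eqref{eq:test} to $H$ and $WW^\top$, and then Lemma \ref{lem:walks}, we get
\[ \sum_{\ell=0}^L\sum_xb_\ell(x)\left(c_{\ell+1}^2(T^\top HT)_{xx}+2\sqrt\lambda\,c_\ell c_{\ell+1}(T^\top H)_{xx}+\lambda c_\ell^2H_{xx}\right)\ge-o(N). \]
Each $b_\ell$ has bounded non-negative entries, so we may replace $H_{xx}$ by $1$. Moreover, $\sum_xb_{\ell+1}(x)=\sum_xb_\ell(x)(T^\top T)_{xx}$. Let $\mu_\ell=\lim N^{-1}\sum_xb_\ell(x)(T^\top(\lambda+H)T)_{xx}\ge0$. Using \eqref{eq:normal}, we conclude that
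\[ 0\le\sum_{\ell=0}^{L-1}\mu_\ell\big(c_{\ell+1}^2+2\sqrt\lambda\,c_\ell c_{\ell+1}\big)=\theta^2\mu_0-(2\sqrt\lambda-\theta)\sum_{\ell=1}^{L-1}\theta^{2\ell+1}\mu_\ell. \]
As $L$ is arbitrary, the sequence $\theta^{2\ell}\mu_\ell$ is bounded.

On the other hand, $\mu_{\ell-1}\ge(\lambda-\lambda_{q'})\lim N^{-1}\ind^\top(T^{\circ2})^\ell\ind$. Let $\Gamma$ be the symmetric matrix with entries $|T_{xy}T_{yx}|$. For even $\ell$,
\[ N^{-1}\ind^\top(T^{\circ2})^\ell\ind\ge N^{-1}\ind^\top\Gamma^\ell\ind\ge\big(N^{-1}\ind^\top\Gamma\ind\big)^\ell\ge\big(N^{-1}\tr T^2\big)^\ell. \]
The first inequality is AM--GM for each walk and its reversal, and the second is Jensen's inequality for the spectral measure of $\Gamma$. Hence $\theta^2\tau(T^2)\le1$. Letting $\theta\to2\sqrt\lambda$, we see that \eqref{eq:ET} is at most $\lambda/4$.

\emph{Conclusion.} Let $B\succeq0$ satisfy $B\approx(A-H)+(H-E)+\cE(E)$. Then $A-B\approx E-\cE(E)$. So $\|A-B\|_F^2\le\lambda N/4+o(N)$, and $\Delta(B)\approx\Delta(A)$ by \eqref{eq:diag}. Let $D$ be diagonal with entries $D_{xx}=\min\{1,\sqrt{A_{xx}/B_{xx}}\}$, read as $1$ if $B_{xx}=0$. Then $DBD$ is admissible for $A$. For each non-zero row, $1-D_{xx}\le\min\{1,M|B_{xx}-A_{xx}|\}$. By Cauchy--Schwarz,
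\[ \|A-DAD\|_F^2\le4\sum_x(1-D_{xx})^2\|A_x\|_2^2=o(N). \]
Thus $A-DBD\approx D(A-B)D$, and $d^*(A)^2\le\lambda N/4+o(N)$. As $\lambda<1/q$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quarter}]
For a tuple $S$, let $F(S)=\|C[S]_-\|_F^2$, and let $\beta_i$ be the squared norm of the $i$th row of $C[S]$. Deleting the $i$th entry of $S$ decreases $F$ by an amount in $[0,2\beta_i]$. If $S$ is a uniform $t$-tuple, the assumptions on $C$ give $\E\beta_i^2=O(1+t^2/k^2)$. For $t=k$, Efron--Stein gives $\Var F=O(k)$. By Chebyshev's inequality,
\[ k^{-1/2}\le\Pr[F=0]\le\Var F/(\E F)^2, \]
so $\E F=O(k^{3/4})$. The same bound holds for a Poisson sample of mean $k$, as its entries after the first $k$ add $O(\sqrt k)$ in expectation.

Fix $q\in(0,1)$, and let $S$ be a Poisson sample of mean $N=k/q$. Keeping each entry with probability $q$ gives a Poisson sample $S'$ of mean $k$. For fixed $\Lambda\ge1$, Markov's inequality shows that
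\[ N/2\le|S|\le2N,\qquad\sum_i\beta_i^2\le\Lambda N,\qquad\E[F(S')\mid S]\le N^{0.9} \]
hold with probability $1-O_{q,M}(1/\Lambda)-o(1)$. On this event and for large $k$, Lemma \ref{lem:core} gives $d^*(C[S])^2\le|S|/(4q)$. In any case $d^*(C[S])^2\le\sum_i\beta_i$, which has second moment $O_{q,M}(N^2)$. As $\Lambda$ is arbitrary, $\E\,d^*(C[S])^2\le(1+o(1))N/(4q)$. Lemma \ref{lem:lift} now yields
\[ d^*(C)/n\le\left(\tfrac12+25\sqrt q+o(1)\right)k^{-1/2}. \]
Since $q$ is arbitrary, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
We first bound the distance for the matrices produced by Lemma \ref{lem:stable}.

\begin{lemma}\label{lem:final}
Fix $c>0$. Let $A\in[-1,1]^{n\times n}$ be symmetric with $P_k(A)\ge c$, and suppose that every $x\in[n]$ is the first entry of at least $k^{-2}n^{k-1}$ good $k$-tuples. Then $\eps(A)\le(\frac14+o(1))/k$ as $k\to\infty$, uniformly in $n$ and $A$.
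\end{lemma}
\begin{proof}
Write $\eps=\eps(A)$. By Corollary \ref{cor:count}, $\eps=O(1/k)$. Let $B^*\in\cS_n$ be nearest to $A$, and put $Z=A-B^*$ and $\zeta(x)=(\Av_yZ_{xy}^2)^{1/2}$, so that $\Av_x\zeta(x)^2=\eps$.

We first show that $\max_x\zeta(x)=o(1)$. Write $B^*_{xy}=\langle\phi_x,\phi_y\rangle$ with $\|\phi_x\|_2\le1$. Fix $x$, and let $\psi=\Av_yZ_{xy}\phi_y$. By \eqref{eq:sep}, $\phi_x$ maximises $\sum_{y,y'}Z_{yy'}\langle\phi_y,\phi_{y'}\rangle$ over the unit ball when the other vectors are fixed. The gradient is $2n\psi$, so $\langle\psi,\phi_x\rangle=\|\psi\|_2$. As the entries of $Z$ lie in $[-2,2]$, it follows that
\[ \Av_yA_{xy}Z_{xy}=\|\psi\|_2+\zeta(x)^2,\qquad\Av_{y,y'}Z_{xy}A_{yy'}Z_{xy'}=\|\psi\|_2^2+O(\sqrt\eps). \]
Let $y,y'$ range instead over the entries of a uniform $(k-1)$-tuple $S$. By the bounded differences inequality, both averages change by $O(k^{-1/4})$, except with probability $e^{-\Omega(\sqrt k)}<k^{-2}$. So this holds for some $S$ such that $(x,S)$ is good. Cauchy--Schwarz for the form $A[(x,S)]$ then gives $(\|\psi\|_2+\zeta(x)^2)^2\le\|\psi\|_2^2+o(1)$, as required.

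Fix $\delta\in(0,1/2)$ and $M\ge1$. Put $J=\lceil\delta k\rceil$ and $k'=k-J$. In the notation of Section \ref{sec:construct}, let
\[ H_j=\{x:f_j(x)\ge1/2\}\subseteq G_j,\qquad e_j(x)=\Av_y\ind\{x,y\in H_j\}\,C_j(x,y)^2. \]
The non-negative function $t\log t-t+1$ exceeds $1/7$ on $[0,1/2]$. So \eqref{eq:chain} gives, for $j\le J$,
\begin{equation}\label{eq:light}
\E\big[1-|H_j|/n\big]\le7h_j\le\frac{7\log(1/c)}{k-j}=O(1/k).
\end{equation}
Also, $e_j(x)\le2\cdot\ind\{x\in G_j\}\,\E[C_j(x,X_{j+1})^2\mid X_1,\dots,X_j]$. By \eqref{eq:schur}, the terms $C_j(x,X_{j+1})^2$ with $x\in G_{j+1}$ are bounded by a telescoping sum, and the step at which $x$ leaves $G_j$ contributes at most $4$. Hence, for every $x$ and $v>0$,
\begin{equation}\label{eq:rows}
\sum_{j<J}\E\left[e_j(x)\,\ind\{C_j(x,x)\le v\}\right]\le2v+8\Pr[x\notin G_J].
\end{equation}

From now on, $j$ is uniform in $\{0,\dots,J-1\}$ and independent of the tuple. Let $\pi$ be the fraction of extensions of $(X_1,\dots,X_j)$ to a $k$-tuple that are good. Then $\Pr[\pi<t]\le t/c$ for all $t>0$. Define
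\[ U=\{x\in H_j:e_j(x)>M/k\},\qquad V=\{x\in H_j:C_j(x,x)<1/M\}, \]
except that $U=H_j$ if $\pi<(k')^{-1/2}$. By \eqref{eq:rows} with $v=1$ and $v=1/M$, together with \eqref{eq:light},
\begin{equation}\label{eq:UV}
\max_x\E e_j(x)\le\frac{10}{\delta k},\qquad\frac{\E|U|}n\le\frac{10}{\delta M}+o(1),\qquad\E\Av_x\ind\{x\in V\}e_j(x)\le\frac{2/M+o(1)}{\delta k}.
\end{equation}
Let $C$ be the restriction of $C_j$ to $H_j\setminus(U\cup V)$, padded with zeros. Either $C=0$ or $P_{k'}(C)\ge\pi\ge(k')^{-1/2}$. By Lemma \ref{lem:quarter}, there is $B'$ admissible for $C$ with $\|C-B'\|_F^2\le(\frac14+o(1))n^2/k'$. The matrix $B=(B_j)_{H_j}+B'$ is positive semidefinite with diagonal at most $1$, so $B\in\cS_n$. Moreover,
\[ A-B=(A-A_{H_j})+\big((C_j)_{H_j}-C\big)+(C-B'). \]

By \eqref{eq:sep}, $\eps\le n^{-2}\E\langle A-B,Z\rangle$, and we estimate the three contributions. The first is at most $2\max_x\zeta(x)\,\E[1-|H_j|/n]=o(1/k)$. By Cauchy--Schwarz and \eqref{eq:UV}, the second is at most
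\begin{align*}
2\,\E\Av_x\ind\{x\in U\cup V\}\sqrt{e_j(x)}\,\zeta(x)
&\le2\left(\frac{\E|U|}n\cdot\frac{10\eps}{\delta k}\right)^{1/2}+2\left(\eps\cdot\frac{2/M+o(1)}{\delta k}\right)^{1/2}\\
&\le\left(\frac{23}{\delta\sqrt M}+o(1)\right)\sqrt{\eps/k}.
\end{align*}
The third is at most $(\frac12+o(1))\sqrt{\eps/k'}$. Altogether,
\[ k\eps\le\left(\frac1{2\sqrt{1-\delta}}+\frac{23}{\delta\sqrt M}\right)\sqrt{k\eps}+o(1). \]
Let $k\to\infty$, then $M\to\infty$, and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\bar\rho=m/n\ge\rho(A)$ and $K=-n\log(1-p)\ge pn$. As $e^{-K(1-\bar\rho)}=(1-p)^{n-m}$, we can rewrite \eqref{eq:poisson} as
\begin{equation}\label{eq:mix}
\Pr[A_I\succeq0]=(1-p)^{n-m}\sum_{k\ge0}e^{-K\bar\rho}\frac{(K\bar\rho)^k}{k!}\cdot\frac{P_k(A)}{\bar\rho^{\,k}}.
\end{equation}
By Corollary \ref{cor:count}, $P_k(A)/\bar\rho^{\,k}\le e^{120/\bar\rho}$ for every $k$. This proves (i).

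In (ii) we have $\bar\rho\ge\sqrt\eta$. We claim that, as $k\to\infty$ with $\eta$ fixed,
\begin{equation}\label{eq:Pk}
P_k(A)\le(e^{1/8}+o(1))\,\bar\rho^{\,k}.
\end{equation}
We may assume $P_k(A)\ge\bar\rho^{\,k}$. Fix $\delta\in(0,1)$, and take $G$ from Lemma \ref{lem:stable} with $\rho_0=\sqrt\eta$. By \eqref{eq:mono} and Lemma \ref{lem:final} applied to $A_G$,
\[ m^2\ge|G|^2\big(1-\eps(A_G)\big)\ge|G|^2\left(1-\frac{1+o(1)}{4k}\right). \]
Therefore $(1-\delta)n^kP_k(A)\le|G|^k\le(e^{1/8}+o(1))m^k$. As $\delta$ is arbitrary, \eqref{eq:Pk} follows.

The ratios $P_k(A)/\bar\rho^{\,k}$ in \eqref{eq:mix} are at most $e^{120/\sqrt\eta}$, and the Poisson weight of any bounded range of $k$ tends to zero as $pn\to\infty$. Together with \eqref{eq:Pk}, this proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:sharp} and Corollary \ref{cor:test}}
We use the theorem of F\"uredi and Koml\'os \cite{FK}: a symmetric $t\times t$ matrix with zero diagonal and independent uniform signs above the diagonal has norm at most $(2+o(1))\sqrt t$ with probability $1-o(1)$.

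\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The upper bound is Theorem \ref{thm:main}(ii). For the lower bound, fix $\delta\in(0,1/2)$ and set
\[ m=\sqrt{n^2-d^2},\qquad g=\min\left\{n,\left\lfloor m+\frac{1-2\delta}{8p}\right\rfloor\right\},\qquad s=n-g,\qquad a=\sqrt{\frac{1-\delta}{4pg}}. \]
For large $n$ we have $g\ge m\ge\sqrt\eta\,n$ and $a\le1$. Also $s\le n-m\le d^2/n$, so $\sqrt s=o(1/p)$.

Let $\Sigma$ be a random $n\times n$ sign matrix as above, and let $I'\sim[g]_p$. With probability $1-o(1)$, we have $\|\Sigma\|\le3\sqrt n$ and $a\|\Sigma_{I'}\|\le(2+o(1))a\sqrt{pg}<1$. Fix $\Sigma$ such that the first bound holds, and the second holds with probability $1-o(1)$ over $I'$. Obtain $W$ from $\Sigma$ by multiplying the $[g]\times[g]$ block by $a$, and let $A=1+W$. Then
\[ \Pr[A_I\succeq0]\ge(1-o(1))(1-p)^{s}=(1-o(1))\min\left\{1,\;e^{(1-2\delta)/8}(1-p)^{n-m}\right\}. \]

It remains to check that $d(A)\ge d$. Let $B\in\cS_n$. Writing $B$ as a Gram matrix shows that $\sum_{x\in X,y\in Y}\Sigma_{xy}B_{xy}\le\|\Sigma\|\sqrt{|X||Y|}$ for all $X,Y\subseteq[n]$. Hence $\langle W,B\rangle\le3an^{3/2}+6n\sqrt s=o(n/p)$. As $W$ has zero diagonal,
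\[ \|A-B\|_F^2\ge\|W\|_F^2-2\langle W,B\rangle\ge n^2-g^2+a^2g^2-o(n/p). \]
Consequently, for large $n$,
\[ n^2-d(A)^2\le g^2-(1-\delta-o(1))\frac g{4p}\le\left(g-\frac{1-2\delta}{8p}\right)^2\le m^2. \]
Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Put $c^*=\frac14+2\log\frac1\delta$, so that $e^{1/8-c^*/2}=\delta$. A uniform $k$-element set can be coupled to contain the entries of a uniform $k$-tuple. By \eqref{eq:Pk}, it spans a positive semidefinite matrix with probability at most $(e^{1/8}+o(1))(1-\eps)^{k/2}$. If $k=\lceil c/\eps\rceil$ with $c>c^*$, this is below $\delta$ for small $\eps$.

Conversely, let $0<c'<c<c^*$, and take $n=\lceil\eps^{-3}\rceil$, $d=\sqrt\eps\,n$ and $p=c/(\eps n)$. Theorem \ref{thm:sharp} gives matrices with $d(A)\ge d$ for which $\Pr[A_I\succeq0]\to\min\{1,e^{1/8-c/2}\}>\delta$, where $I\sim[n]_p$. If $k(\eps,\delta)\le c'/\eps$, then monotonicity would bound this probability by $\delta+\Pr[|I|<c'/\eps]=\delta+o(1)$. Hence $k(\eps,\delta)>c'/\eps$ for small $\eps$.
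\end{proof}

\end{document}
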